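\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[text={6in,9in},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}{Example}
\numberwithin{equation}{section}

\DeclareMathOperator\bdim{dim_B}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\D{\mathcal{D}}
\def\K{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\C{\mathscr{C}}
\def\z{\mathsf{z}}
\def\aa{\mathsf{a}}
\def\one{\mathbf{1}}
\def\bd{\boldsymbol{\delta}}

\begin{document}
\title[Gap sequences of Bedford--McMullen sponges]{Gap sequences and topological properties of Bedford--McMullen sponges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liang, Miao and Ruan proved that the gap sequence of a planar Bedford--McMullen set with infinitely many components obeys a power law. We study the same problem in $\R^d$. First, we attach a core to each sponge and prove a power law, with an explicit exponent, whenever the core has finitely many components. This covers all planar sets and all sponges in $\R^3$ with a one-point component. Then we show that the power law fails for every $d\ge3$, even for fractal cubes. Among efficiently computable functions that outgrow all powers of $\log(1/\delta)$, we characterize those that count, up to constants, the $\delta$-components of a fractal cube with no one-point component. We also show that the slowest unbounded growth is exactly $\log(1/\delta)$. Finally, we prove that for $d\ge3$ no algorithm decides whether the power law holds.
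\end{abstract}

\maketitle

\section{Introduction}

\subsection{The number of $\delta$-components}
Let $A\subset\R^d$ be nonempty and compact. A \emph{$\delta$-chain} is a finite sequence of points in which consecutive terms are at distance at most $\delta$. Being joined by a $\delta$-chain in $A$ is an equivalence relation, and $h_A(\delta)$ denotes the number of its classes. This number stays bounded as $\delta\to0$ exactly when $A$ has finitely many (connected) components. We say that $A$ obeys a \emph{power law} if
\[
h_A(\delta)\asymp\delta^{-\gamma}\qquad(\delta\to0)
\]
for some $\gamma\ge0$. Here $\asymp$ means that the ratio of the two sides is bounded away from $0$ and $\infty$.

Every planar Bedford--McMullen set obeys a power law \cite{LMR}, and one would like to know whether this remains true in $\R^d$. We prove that it does for a large class of sponges, disprove it in general, and describe the growth rates that occur instead.

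\subsection{Gap sequences and related works}
The \emph{gap sequence} of $A$ is
\[
g_k(A)=\inf\{\delta>0: h_A(\delta)\le k\},\qquad k\ge1.
\]
For $A\subset\R$ it lists the lengths of the bounded complementary intervals. Rao, Ruan and Yang \cite{RRY} introduced it in $\R^d$ and showed that it is a Lipschitz invariant up to $\asymp$. For $\gamma>0$, the relations $h_A(\delta)\asymp\delta^{-\gamma}$ and $g_k(A)\asymp k^{-1/\gamma}$ are equivalent; see \cite{MXX} or \cite[Section 3]{LMR}.

Miao, Xi and Xiong \cite{MXX} found the gap sequences of totally disconnected Bedford--McMullen carpets. Liang, Miao and Ruan \cite{LMR} removed the disconnectedness assumption. In higher dimensions, the closest work is that of Zhang and Huang \cite{ZH}, who characterized the \emph{maximal} power law $\gamma=\bdim E$. It holds for a fractal cube if and only if the cube has a one-point component. For a non-degenerate sponge with distinct ratios, it holds if and only if the sponge and all its major projections have one. Their proofs use topological results of Huang and Rao \cite{HR} and of Zhang and Xu \cite{ZX}. Zhang and Yang \cite{ZY} studied the maximal power law for sponges of Lalley--Gatzouras type. These works give no asymptotic formula outside the maximal case, and we know of no earlier sponge that violates every power law.

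On the topological side, Xiao \cite{Xiao} gave an effective test for a fractal square to have finitely many components, and left the higher-dimensional case open. Drozdov and Tetenov \cite{DT} showed that the components of a fractal cube in $\R^3$ can behave quite differently from those in the plane. Jolivet and Kari \cite{JK} used automata to prove that having empty interior is undecidable for graph-directed self-affine sets. We also use automata, but we must encode them in the contacts between the cubes of a single digit set.

Section 2 states the results. Section 3 proves the power law and two general bounds. In Section 4 we build fractal cubes from automata, and in Section 5 we use them to prescribe gap sequences. Section 6 treats decision problems, and Section 7 discusses what remains open.

\section{Definitions, notation and main results}

\subsection{Definitions and notation}
Fix integers $n_1\ge\dots\ge n_d\ge2$ and a nonempty set $\D\subset\prod_i\{0,\dots,n_i-1\}$ of \emph{digits}, and let $N=\#\D$. Put $T=\operatorname{diag}(n_1^{-1},\dots,n_d^{-1})$ and $\Psi_w(x)=T(x+w)$. The attractor $E$ of $\{\Psi_w\}_{w\in\D}$ is a \emph{Bedford--McMullen sponge}. If all $n_i$ equal $n$, it is a \emph{fractal cube} with base $n$, and $\bdim E=\log N/\log n$.

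For a word $w\in\D^k$, let $\Psi_w$ be the corresponding composition, and call $\Psi_w(E)$ a \emph{cylinder} of level $k$. Write
\[
\D_k=\D+T^{-1}\D+\dots+T^{-(k-1)}\D,\qquad Q_k=T^k([0,1]^d+\D_k),
\]
with $\D_0=\{0\}$. The set of components of $A$ is $\C(A)$, and a component is \emph{trivial} if it is a single point. Each component of $E$ is a decreasing intersection of components of the sets $Q_k$.

We use the maximum norm throughout. Passing to the Euclidean norm changes $\delta$ by a bounded factor, which affects none of our theorems.

\subsection{The core and admissible sequences}
For $J\subset\{1,\dots,d\}$, the projection $E^J$ of $E$ onto the coordinates in $J$ is a sponge, whose digit set $\D^J$ is the projection of $\D$. For $J=\emptyset$ it is a point. A coordinate $i\in J$ is \emph{free} if $\D^J=\D^{J\setminus\{i\}}\times\{0,\dots,n_i-1\}$. Let $J^\circ$ be $J$ with its free coordinates removed. Then $E^J$ is the product of $E^{J^\circ}$ and a cube.

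Start with $J_1=\{1,\dots,d\}^\circ$. As long as $J_r\ne\emptyset$ and $E^{J_r}$ has a trivial component, put
\[
b_r=\max_{i\in J_r}n_i,\qquad N_r=\#\D^{J_r},\qquad J_{r+1}=\{i\in J_r:n_i<b_r\}^\circ .
\]
The process stops at some $J_{s+1}$ with $s\ge0$. We call $E^{J_{s+1}}$ the \emph{core} of $E$, and define
\[
\gamma(E)=\sum_{r=1}^s\Big(\frac1{\log b_r}-\frac1{\log b_{r-1}}\Big)\log N_r,\qquad\text{where }\frac1{\log b_0}:=0 .
\]

There are only countably many sponges, so a theorem that prescribes $h_E$ needs a computability hypothesis. We call a non-decreasing sequence $a:\N\to\N$ \emph{admissible} if one of the following holds, with $j$ given to a Turing machine in binary:
\begin{itemize}
\item[(A1)] $a(j)/\log j\to\infty$, and $a(j)$ is computable in space $O(\log j)$;
\item[(A2)] $\liminf a(j)/j>0$, and $a(j)$ is computable in space $o(j)$.
\end{itemize}

\subsection{Results and examples}

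\begin{thm}\label{thm:power}
Let $E$ be a sponge whose core has finitely many components. Then
\[
h_E(\delta)\asymp\delta^{-\gamma(E)}.
\]
If moreover $E$ has infinitely many components, then $g_k(E)\asymp k^{-1/\gamma(E)}$.

The hypothesis holds whenever the core has at most two coordinates. In particular, it holds if $d\le2$, or if $d=3$ and $E$ has a trivial component or a free coordinate.
\end{thm}

For $d=2$ this gives the exponents in \cite[Theorem 2.2]{LMR}, whose topological part we use in the proof. When $E$ and its major projections all have trivial components, it gives the maximal power law of \cite{ZH}. For the remaining sponges we have two general restrictions.

\begin{thm}\label{thm:bounds}
\begin{enumerate}
\item If a sponge $E$ has infinitely many components, then $h_E(\delta)\ge c\log(1/\delta)$ for some $c>0$ and all small $\delta$. For every $d\ge3$ there is a fractal cube in $\R^d$ with $h_E(\delta)\asymp\log(1/\delta)$.
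\item If a fractal cube $E$ has no trivial component, then there is $C$ such that
\[
h_E(\lambda\delta)\le C\lambda^{1-\bdim E}\,h_E(\delta)\qquad(0<\lambda,\delta\le1).
\]
\end{enumerate}
\end{thm}

Our main result says that, for admissible growth rates, part (2) gives the only obstruction.

\begin{thm}\label{thm:main}
Let $d\ge3$ and let $a$ be admissible. The following are equivalent.
\begin{enumerate}
\item There is a fractal cube $E\subset\R^d$ with no trivial component such that
\[
h_E(2^{-j})\asymp2^{a(j)}\qquad(j\to\infty).
\]
\item There are $\alpha<d-1$ and $C$ such that $a(j+i)-a(j)\le\alpha i+C$ for all $i,j\ge0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For $d\ge3$, each of the following holds for some fractal cube $E\subset\R^d$.
\begin{enumerate}
\item $g_k(E)\asymp k^{-1/\gamma}(\log k)^\sigma$, for any given rationals $\gamma\in(0,d-1)$ and $\sigma$.
\item $h_E(\delta)\asymp2^{\sqrt{\log_2(1/\delta)}}$.
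\item The ratio $\log h_E(\delta)/\log(1/\delta)$ has lower limit $\gamma_1$ and upper limit $\gamma_2$, for any given rationals $0\le\gamma_1<\gamma_2<d-1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), take a non-decreasing $a(j)=\gamma j+\gamma\sigma\log_2j+O(1)$ and invert $h_E$. For (2), take $a(j)=\lfloor\sqrt j\rfloor$. For (3), take $a(j)=\lfloor\sqrt j\rfloor+\lfloor\sum_{1\le i\le j}\epsilon_i\rfloor$, where $\epsilon_i$ is alternately $\gamma_1$ and $\gamma_2$ on the intervals $[u!,(u+1)!)$. In each case (A1) and condition (2) of Theorem \ref{thm:main} hold.
\end{proof}

\begin{thm}\label{thm:undec}
Let $d\ge3$. For each of the following properties, no algorithm decides from $n$ and $\D$ whether a fractal cube in $\R^d$ has it:
\begin{enumerate}
\item having finitely many components;
\item obeying a power law;
\item having a trivial component.
\end{enumerate}
\end{thm}

\begin{exmp}
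Let $(n_1,n_2,n_3)=(17,4,3)$. Enumerate $\{0,1,2,3\}\times\{0,2\}$ as $w_1,\dots,w_8$, and let $\D=\{(2i-1,w_i):1\le i\le8\}$. Then $E$ is totally disconnected, $J_1=\{1,2,3\}$ and $J_2=\{3\}$. Hence
\[
\gamma(E)=\frac{\log4}{\log17}+\frac{\log2}{\log3}<1+\frac{\log2}{\log3}=\bdim E .
\]
\end{exmp}

\begin{exmp}
In $\R^4$, even strong separation does not imply a power law. Let $F\subset\R^3$ be a fractal cube with base $n$, digits $w_1,\dots,w_N$ and $h_F(\delta)\asymp\log(1/\delta)$. Take $b>\max\{n,2N\}$, and let $E$ have ratios $(b,n,n,n)$ and digits $(2i-1,w_i)$. In the first coordinate, the cylinders of level $k$ have width at most $b^{-k}$ and are at least $b^{-k}$ apart. So for $b^{-k}\le\delta<b^{1-k}$,
\[
N^{k-1}h_F(n^{k-1}\delta)\le h_E(\delta)\le N^kh_F(n^k\delta).
\]
Thus $h_E(\delta)\asymp\delta^{-\log N/\log b}\log(1/\delta)$.
\end{exmp}

\section{Gap sequences of Bedford--McMullen sponges}

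Following \cite{LMR}, we say that $E$ satisfies the \emph{component separation condition} (CSC) if some component of some $Q_k$ is disjoint from $Q_k+e$ for every $e\in\Z^d\setminus\{0\}$. The equivalence of (a) and (c) below is essentially contained in \cite{HR,ZX}. We need (b) as well, and obtain it by a variant of the argument in \cite{HR}.

\begin{lem}\label{lem:csc}
The following are equivalent: \textup{(a)} $E$ has a trivial component; \textup{(b)} some component of $E$ has diameter less than $1$; \textup{(c)} $E$ satisfies the CSC.
\end{lem}

\begin{proof}
Clearly (a) implies (b). Let $C\in\C(Q_k)$ be as in (c), and choose $w\in\D^k$ with $\Psi_w([0,1]^d)\subset C$. The sets $\Psi_w^j(C)$ are components of $Q_{(j+1)k}$ and decrease to a point. This gives (a).

Assume (b). Then some component $C$ of some $Q_k$ misses, for each $i$, at least one of the faces $x_i=0$ and $x_i=1$. Let $I$ be the set of those $i$ for which $C$ meets one of these two faces. Choose $k$ and $C$ with $\#I$ minimal. After reflecting coordinates, we may assume that $C$ misses every face $x_i=1$. Let $U$ be the set of nonzero $0$--$1$ vectors supported in $I$. If $C$ meets $Q_k+e$ with $e\neq0$, then $-e\in U$.

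Suppose that $v\in\D_k$ has $v_i>0$ for some $i\in I$, and that $v-u\notin\D_k$ for all $u\in U$. Then $T^k(C+v)$ is a component of $Q_{2k}$ of the same kind with a smaller set $I$, which is impossible. So from any $v\in\D_k$ we can descend within $\D_k$, by steps in $-U$, to the point $v^0$ obtained by setting the coordinates in $I$ to zero. The boxes of $Q_k$ indexed by $v$ and $v^0$ therefore lie in the same component.

Now suppose that $C$ meets $Q_k+e$ for some $e\ne0$. Then there are $v,\tilde v\in\D_k$ such that the box of $v$ lies in $C$, $|v_i-\tilde v_i|\le1$ for all $i\notin I$, and $\tilde v_i=n_i^k-1$ for some $i\in I$. The boxes of $v^0$ and $\tilde v^0$ touch. Hence $C$ contains the box of $\tilde v$ and meets a face $x_i=1$. This contradiction proves (c).
\end{proof}

Let $F$ be a sponge with coordinate set $J$, and let $\bd=(\delta_i)_{i\in J}$ be a positive vector. A \emph{$\bd$-chain} is a chain whose steps have size at most $\delta_i$ in each coordinate $i$. Let $h(F,\bd)$ be the number of $\bd$-chain classes of $F$. Let $\tilde h(F,\bd)$ be the number of $\bd$-chain classes of $F+\Z^J$ that meet $F$. Then $1\le\tilde h\le h$, and neither number changes when a free coordinate is deleted.

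\begin{lem}\label{lem:step}
Let $F$ have $N$ digits and a trivial component. Let $b=\max_{i\in J}n_i$, and let $F'$ be the projection of $F$ onto $J'=\{i\in J:n_i<b\}$. There is $k_1$ with the following property. Suppose that $\delta_i=\delta$ for $i\in J\setminus J'$, that $\delta_i\le\delta$ for $i\in J'$, and that $b^{-k}\le\delta<b^{1-k}$ with $k\ge k_1$. Then, for $\bd'=(n_i^k\delta_i)_{i\in J'}$,
\[
h(F,\bd)\le N^kh(F',\bd'),\qquad \tilde h(F,\bd)\ge N^{k-k_1}\tilde h(F',\bd').
\]
\end{lem}

\begin{proof}
A cylinder of level $k$ has width at most $\delta$ in the coordinates outside $J'$. It therefore has exactly $h(F',\bd')$ classes, which gives the upper bound.

By Lemma \ref{lem:csc}, there is a nonempty union $F_0$ of cylinders of some level $k_0$ that is disjoint from $F+e$ for all $e\ne0$ and has distance $\eta>0$ from the rest of $F+\Z^J$. Choose $k_1\ge k_0$ with $b^{1-k_1}<\eta$. Let $w$ be a word of length $k-k_1$. Then $\Psi_w^{-1}(F+\Z^J)\subset F+\Z^J$, and $n_i^{k-k_1}\delta_i<\eta$ for all $i$. So no $\bd$-chain in $F+\Z^J$ leaves $\Psi_w(F_0)$. These $N^{k-k_1}$ sets are pairwise disjoint.

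Project $\Psi_w(F_0)$ onto $J'$ and multiply coordinate $i$ by $n_i^k$. The image is a union of integer translates of $F'$, and $\bd$-chains become $\bd'$-chains. Hence $\Psi_w(F_0)$ contains at least $\tilde h(F',\bd')$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power}]
Put $K_0=0$ and $K_r=\lceil\log_{b_r}(1/\delta)\rceil$. For $r=1,\dots,s$, apply Lemma \ref{lem:step} to $E^{J_r}$ with $\delta_i=n_i^{K_{r-1}}\delta$ and $k=K_r-K_{r-1}$, and then delete the free coordinates. This is allowed for small $\delta$, because $b_1>\dots>b_s$ and so $K_r-K_{r-1}\to\infty$. For the core, both $h$ and $\tilde h$ lie between $1$ and its number of components. Hence
\[
h_E(\delta)\asymp\prod_{r=1}^sN_r^{K_r-K_{r-1}}\asymp\delta^{-\gamma(E)} .
\]

It remains to consider a core with one or two coordinates. It has no free coordinate and no trivial component. With one coordinate this is impossible, since such a sponge is a point or a Cantor set. With two coordinates we use \cite[Theorem 2.2(2)]{LMR}: a planar Bedford--McMullen set with no free coordinate and infinitely many components satisfies the CSC. By Lemma \ref{lem:csc}, our core therefore has finitely many components. Finally, if $d=3$ and $E$ has a trivial component or a free coordinate, then the construction of the core deletes at least one coordinate.
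\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:bounds}]
(1) We use the stabilization argument of \cite{Xiao}. Let $\mathcal P_k$ be the partition of $E$ obtained by merging intersecting cylinders of level $k$. Then $\mathcal P_{k+1}$ refines $\mathcal P_k$. It is also obtained by merging intersecting sets among the $\Psi_w(P)$ with $w\in\D$ and $P\in\mathcal P_k$. So if $\mathcal P_{k+1}=\mathcal P_k$, then all later partitions are the same. In that case each part is compact and $\delta$-chain connected for every $\delta$, hence connected. Since $E$ has infinitely many components, we conclude that $\#\mathcal P_k\ge k+1$.

Let $\eta>0$ be the least distance between $E$ and an integer translate of $E$ disjoint from it. Disjoint cylinders of level $k$ are at least $\eta n_1^{-k}$ apart. Thus $h_E(\delta)\ge k+1$ for $\delta<\eta n_1^{-k}$. The example showing sharpness is given in Section 4.1.

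(2) Put $c_k=\#\C(Q_k)$, so that $h_E(2n^{-k})\le c_k\le h_E(n^{-k-1})$. The set $Q_{k+i}$ is the union of the $N^ic_k$ connected pieces $\Psi_w(C)$, where $w\in\D^i$ and $C\in\C(Q_k)$. Each piece has diameter at most $n^{-i}$. By Lemma \ref{lem:csc}, each component of $Q_{k+i}$ has diameter $1$, so it contains at least $n^i$ pieces. Hence $c_{k+i}\le(N/n)^ic_k$, which gives (2).
\end{proof}

\section{Topological properties of fractal cubes built from automata}

In this section $d\ge3$, and $e_1,\dots,e_d$ is the standard basis. We call the direction $e_d$ \emph{vertical}.

\subsection{Rewriting systems}
A \emph{rewriting system} consists of a finite alphabet $X$ with a distinguished letter $\z$, and a finite nondeterministic automaton. The automaton has a set $S$ of states, an initial state $s_0$, a set of final states, and a set $\Delta\subset S\times X\times X\times S$ of transitions.

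Let $W_s$ be the set of pairs of words accepted from the state $s$. Thus the pair of empty words lies in $W_s$ exactly when $s$ is final. A pair $(xu,yv)$ lies in $W_s$ exactly when $(s,x,y,t)\in\Delta$ and $(u,v)\in W_t$ for some $t$.

Let $\sim$ be the smallest equivalence relation on $X^*$ such that
\begin{itemize}
\item $wu\sim wv$ whenever $(u,v)\in W_{s_0}$ and $w\in X^*$;
\item all words containing $\z$ are equivalent.
\end{itemize}
The class of $\z$ is denoted by $\bot$, and its words are called \emph{null}. Every other class consists of words of a single length. Let $\ell(j)$ be the number of non-null classes of length $j$. Note that prefixing a letter is well defined on classes.

We will specify $W_{s_0}$ by a finite list of rules, each recognized by a finite automaton. The rule ``$u$ is null'' stands for the pair $(u,\z^{|u|})$.

\begin{prop}\label{prop:real}
Consider a rewriting system and an integer $m\ge\max\{16,\#S+4\}$. Let $n$ be a multiple of $m$ with $n^{d-1}\ge C_{d,m}(\#X+\#\Delta)$, where $C_{d,m}$ depends only on $d$ and $m$. Then one can effectively construct a fractal cube $E\subset\R^d$ with base $n$ and no trivial component such that
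\begin{equation}\label{eq:real}
h_E(2n^{-k})\le1+m\sum_{j<k}\ell(j)\le h_E(n^{-k-2})\qquad(k\ge0).
\end{equation}
\end{prop}

For $X=\{\z,x\}$ and $\Delta=\emptyset$, we have $\ell(j)=1$ for all $j$, and so $h_E(\delta)\asymp\log(1/\delta)$. Thus the proposition completes the proof of Theorem \ref{thm:bounds}.

The idea of its proof is as follows. Cubes have only $d$ directions of contact, whereas we need one relation $W_s$ for each state. We therefore keep $m$ copies of each class of words, and let vertical contacts permute the copies cyclically. The height of a horizontal contact modulo $m$ then selects the relation that is applied. Copies that are out of step with the height are absorbed into one large component.

\subsection{Drawing a graph in the digit set}
Let $m\ge16$ divide $n$, and let $\D\subset\{0,\dots,n-1\}^d$. A \emph{link} in direction $i$ is a pair $(w,w')$ of digits with $w+e_i=w'$ (an \emph{inner} link) or $w+e_i=w'+ne_i$ (an \emph{outer} link). Its \emph{label} is $w_d\bmod m$ if $i<d$, and $0$ if $i=d$.

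A \emph{template} is a finite directed multigraph $\HH$, with loops allowed and no isolated vertices. Each edge has a \emph{type} in $\{0,\dots,d\}$ and a \emph{label} in $\{0,\dots,m-2\}$. Only edges of types $0$ and $2$ may have nonzero labels.

\begin{lem}\label{lem:layout}
Let $\HH$ be a template with $M$ edges, and let $n\ge C_d\,m\,M^{1/(d-1)}$, where $C_d$ depends only on $d$. There is a digit set $\D$, partitioned into nonempty sets $P_\xi$ indexed by the vertices of $\HH$, with the following properties.
\begin{itemize}
\item[(L1)] Each $P_\xi$ is connected by inner links of label $0$.
\item[(L2)] Each edge $\xi\to\xi'$ is represented by a link from $P_\xi$ to $P_{\xi'}$ with the same label. This link is inner for type $0$, and outer in direction $i$ for type $i\ge1$. Every link either represents an edge in this way or is an inner link of label $0$ within one $P_\xi$. Links with nonzero label have direction $2$.
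\item[(L3)] Each digit is joined by a possibly empty chain of inner vertical links to an endpoint of an inner link in direction $1$.
\item[(L4)] No digit has two coordinates in $\{0,n-1\}$. If all edges at $\xi$ have type $0$, then no digit of $P_\xi$ has such a coordinate.
\end{itemize}
\end{lem}

Step 2 of the proof is a form of the Kolmogorov--Barzdin embedding \cite{KB} (see also \cite{GG}), with relay points as in \cite{VB}.

\begin{proof}
Put $D=d-1$, $L=n/m$, $r=\lceil M^{1/D}\rceil$ and $\one=(1,\dots,1)\in\Z^D$. The points of $m\Z^d$ are called \emph{nodes}. We refer to the node $m(\mathbf x,z)$ as the point $\mathbf x\in\Z^D$ in \emph{layer} $z$. Paths run along the grid lines through the nodes, except for the end pieces in Step 1. A \emph{step} is a unit step in $\Z^d$.

\emph{Step 1: the edges.} Give each edge its own $\mathbf a\in\{1,\dots,r\}^D$. Draw two vertical columns from layer $1$ to layer $L-1$: the \emph{tail} over $4\mathbf a$ and the \emph{head} over $4\mathbf a+2\cdot\one$. Put
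\[
(z,z')=\begin{cases}(2,3)&\text{for type }0,\\ (2(ir+a_i),\,2(ir+a_i)+1)&\text{for type }i,\ 1\le i\le D,\\ (L-1,1)&\text{for type }d.\end{cases}
\]
Extend the tail in layer $z$, and the head in layer $z'$, to the point $4\mathbf a+\one$ by shortest paths. With $t$ the label of the edge, continue from there as follows.
\begin{itemize}
\item Type $0$: the tail makes two steps in direction $e_2$ and then $t$ steps up. The head makes three steps in direction $e_2$ and then $m-t$ steps down.
\item Type $i$, $1\le i\le D$: the tail runs in direction $e_i$ until $x_i=n-1$ and then makes $t$ steps up. The head runs in direction $-e_i$ until $x_i=0$ and then makes $m-t$ steps down.
\item Type $d$: the tail runs up until $x_d=n-1$. The head runs down until $x_d=0$.
\end{itemize}
The two endpoints form a link of the required kind. Since $t\le m-2$, it is the only link between this tail and this head. For an edge $\xi\to\xi'$, assign the tail to $P_\xi$ and the head to $P_{\xi'}$.

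Different edges use different nodes. Indeed, the columns stand over points with all coordinates even. Every node of a long horizontal run has an odd coordinate among the first $D$, because $D\ge2$. Moreover, two edges with long runs in the same layer have the same type $i$ and the same $a_i$. So each of these runs avoids both the other run and the block $4\mathbf a+[0,2]^D$ of the other edge.

\emph{Step 2: the vertices.} For each $\xi$, list the columns assigned to $P_\xi$. We join consecutive columns by wires, which we also assign to $P_\xi$. Each column starts at most one wire and ends at most one. The columns stand over points $2\mathbf b$ with $\mathbf b\in\{1,\dots,R\}^D$, where $R=2r+1$. Reserve $H=2DR+1$ disjoint bands, each consisting of $2D+2$ consecutive layers not used for the horizontal paths of Step 1. There is room for them if $C_d$ is large.

For a wire from $2\mathbf b$ to $2\mathbf b'$, choose a band and a relay point $\mathbf c\in\{1,\dots,R\}^D$. The wire climbs through the band one layer at a time.
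\begin{itemize}
\item In the first layer it goes from $2\mathbf b$ to $2\mathbf b+\one$ by a shortest path.
\item In the next $D$ layers it goes to $2\mathbf c+\one$, changing coordinate $i$ in the $i$-th of them.
\item In the next $D$ layers it goes to $2\mathbf b'+\one$ in the same way.
\item In the last layer it goes to $2\mathbf b'$ by a shortest path.
\end{itemize}
The wire meets no other column. Two wires can meet only by using the same line in one of the $2D$ middle layers of the same band.

In the $i$-th layer of the first group, the line is determined by
\[
(c_1,\dots,c_{i-1},b_{i+1},\dots,b_D).
\]
At most $R^i$ wires have the given values of $b_{i+1},\dots,b_D$. Each of them excludes a proportion $1/(HR^{i-1})$ of the choices of band and relay point. So this layer excludes a proportion at most $R/H$. In the $i$-th layer of the second group, the line is determined by $(b'_1,\dots,b'_{i-1},c_{i+1},\dots,c_D)$, and the same bound follows. Since $2DR/H<1$, we can choose the wires one after another so that they are disjoint.

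\emph{Step 3: teeth.} For each digit $w$ drawn so far with $m\mid w_d$ and $w_1<n-1$, add $w+e_1$ to the same set $P_\xi$.

Properties (L1) and (L4) are clear. Each digit lies on a vertical segment, possibly a single point, that contains a digit at a height divisible by $m$. This digit is an endpoint of an inner link in direction $1$, by Step 3 or because it lies on a run in that direction. This gives (L3).

Since $m\ge16$, pieces with no common node are not linked, except at the ends of the tail and head of one edge. There the teeth add a second link only if $t=0$, and it represents the same edge. Finally, a link with nonzero label must join two vertical segments at horizontal distance one modulo $n$. This occurs only at those ends, and in direction $2$. Hence (L2) holds.
\end{proof}

\subsection{Passing from one level to the next}
Join two points of $\D_k$ if they differ by some $\pm e_i$, and let $\K_k$ be the set of components of this graph. For $c,c'\in\K_k$, write $c\,R_i\,c'$ if $u+e_i=u'+n^ke_i$ for some $u\in c$ and $u'\in c'$. Since $\D_{k+1}=n^k\D+\D_k$, we have the following recursion.
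\begin{itemize}
\item[($*$)] The set $\K_{k+1}$ is obtained from $\D\times\K_k$ by identifying $(w,c)$ with $(w',c')$ whenever $(w,w')$ is an inner link in some direction $i$ and $c\,R_i\,c'$. The corresponding pairs over the outer links in direction $i$ induce the relation $R_i$ on $\K_{k+1}$.
\end{itemize}

A \emph{structure} is a finite set $V$ with a base point $\bot$ and relations $\rho_\theta\subset V\times V$, $\theta\in\Z/m\Z$. We require that each $\rho_\theta$ contain $(\bot,\bot)$ and that $\rho_0$ be the identity. Form the symbols $\langle v,\theta\rangle$ with $v\in V$ and $\theta\in\Z/m\Z$, and identify all the symbols $\langle\bot,\theta\rangle$ with one element $\bot$. We say that $\K_k$ \emph{encodes} $V$ if it can be identified with this set of symbols so that
\begin{equation}\label{eq:enc}
\begin{aligned}
R_d&=\{(\langle v,\theta\rangle,\langle v,\theta+1\rangle)\},\\
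R_2&=\{(\langle v,\theta\rangle,\langle v',\theta\rangle):(v,v')\in\rho_\theta\},\\
R_i&=\{(\langle v,0\rangle,\langle v,0\rangle)\}\cup\{(\langle v,\theta\rangle,\bot),(\bot,\langle v,\theta\rangle):\theta\ne0\}\quad(i\ne2,d).
\end{aligned}
\end{equation}

\begin{lem}\label{lem:next}
Let $\D$ be given by Lemma \ref{lem:layout}, and suppose that $\K_k$ encodes $V$. Then $\K_{k+1}$ is obtained from the pairs $(\xi,v)$, where $\xi$ is a vertex of $\HH$ and $v\in V$, as follows. Identify $(\xi,v)$ with $(\xi',v')$ whenever there is an edge $\xi\to\xi'$ of type $0$ and label $t$ with $(v,v')\in\rho_t$. The corresponding pairs over the edges of type $i$ induce $R_i$.
\end{lem}

\begin{proof}
For $v\ne\bot$, call $\theta-w_d\bmod m$ the \emph{offset} of $(w,\langle v,\theta\rangle)$. By \eqref{eq:enc} and $m\mid n$, two pairs related over a link have the same offset, unless one of them has second entry $\bot$. Also, $(w,\bot)$ and $(w',\bot)$ are related over every link $(w,w')$.

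Consider a pair over $w$ with nonzero offset. By (L3), it is identified with a pair $(w^*,\langle v,\theta\rangle)$, where $w^*$ lies on the same vertical segment and is an endpoint of an inner link in direction $1$. That link has label $0$, so $m\mid w_d^*$ and hence $\theta\ne0$. By the form of $R_1$, our pair is identified with the pair $(w^{**},\bot)$ at the other end of the link, and hence with $(w,\bot)$.

Replace every pair with nonzero offset by the corresponding $(w,\bot)$. Each relation involving such a pair becomes a relation between $(w,\bot)$ and $(w',\bot)$ over the same link, and this relation is already present. So these pairs can be discarded in ($*$).

The remaining pairs are $(w,\langle v,w_d\rangle)$, with $(w,v)\in\D\times V$. By \eqref{eq:enc} and the last sentence of (L2), the relation between them over a link with label $t$ is exactly $\rho_t$. Since $\rho_0$ is the identity, (L1) contracts each $P_\xi\times\{v\}$ to a point $(\xi,v)$. Now (L2) gives the result.
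\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Regard $S$ as a subset of $\{3,\dots,m-2\}$. Let $V_k$ consist of $\bot$ and the non-null classes of length less than $k$. Make it a structure as follows. Let $\rho_0$ be the identity, let $\rho_1=V_k\times\{\bot\}$, and let
\[
\rho_s=\{(\bot,\bot)\}\cup\{([u],[v]):(u,v)\in W_s,\ |u|<k\}\qquad(s\in S).
\]
For all other $\theta$, including $\theta=2$, let $\rho_\theta=\{(\bot,\bot)\}$.

The template has vertices $(x,\theta)$, where $x\in X\cup\{\$\}$ and $\theta\in\Z/m\Z$. The new symbol $\$$ will produce the empty word. Write $\xi_0=(\z,0)$. The edges are listed below. Unless stated otherwise, labels are $0$, and $x$ and $\theta$ take all values.
\begin{itemize}
\item Type $0$:
\begin{itemize}
\item $(x,\theta)\to\xi_0$ with label $2$, for $x\in X$;
\item loops with label $1$ at $(\z,\theta)$ and at $(\$,\theta)$;
\item $(x,\theta)\to(y,\theta)$ with label $t$, for each $(s_0,x,y,t)\in\Delta$.
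\end{itemize}
\item Type $2$:
\begin{itemize}
\item $(x,0)\to(x,0)$ and $(x,1)\to\xi_0$;
\item $(x,s)\to(y,s)$ with label $t$, for each $(s,x,y,t)\in\Delta$;
\item $(\$,s)\to(\$,s)$, for each final state $s$.
\end{itemize}
\item Type $d$: $(x,\theta)\to(x,\theta+1)$.
\item Type $i\ne0,2,d$: $(x,0)\to(x,0)$, and for $\theta\ne0$ both $(x,\theta)\to\xi_0$ and $\xi_0\to(x,\theta)$.
\end{itemize}
There are $O_d(m(\#X+\#\Delta))$ edges, so Lemma \ref{lem:layout} provides $\D$.

We prove by induction that $\K_k$ encodes $V_k$. For $k=0$, both are single points and all relations are loops. Assume the claim for $k$, and apply Lemma \ref{lem:next}.

The first two families of edges of type $0$ merge into one class all pairs $((x,\theta),\bot)$ with $x\in X$ and all pairs $((\z,\theta),v)$. They also merge each set $\{(\$,\theta)\}\times V_k$ into one point. The third family imposes, for each $\theta$, the rules in $W_{s_0}$ on words of length at most $k$. The rules applied after a nonempty prefix are already accounted for in $V_k$. Consequently,
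\[
((x,\theta),v)\mapsto\langle xv,\theta\rangle\quad(x\in X),\qquad((\$,\theta),v)\mapsto\langle[\varnothing],\theta\rangle
\]
identifies $\K_{k+1}$ with the set of symbols of $V_{k+1}$. The edges of type $i\ne0,2$ give the relations $R_i$ in \eqref{eq:enc}. The edges of type $2$ give $\rho_0$, $\rho_1$ and, by the recursive definition of $W_s$, the relations $\rho_s$ on $V_{k+1}$. This completes the induction. In particular,
\[
\#\K_k=1+m\sum_{j<k}\ell(j).
\]

Every cube of level $k$ meets $E$, so $h_E(2n^{-k})\le\#\K_k$. For the other inequality, take points $x,x'\in E$ in cylinders of level $k$ whose indices $u,u'\in\D_k$ lie in different elements of $\K_k$. If some coordinates of $u$ and $u'$ differ by at least $2$, then $|x-x'|\ge n^{-k}$. Otherwise $u$ and $u'$ differ in at least two coordinates. By (L4), the next digit of $x$ is neither $0$ nor $n-1$ in one of them, so $|x-x'|\ge n^{-k-1}$. This proves \eqref{eq:real}.

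Finally, every element of $\K_k$ has an $R_d$-successor and an $R_d$-predecessor. So every component of every $Q_k$ meets the top and bottom faces of the unit cube, and $E$ has no trivial component.
\end{proof}

\section{Fractal cubes with prescribed gap sequences}

\subsection{Counter machines}
We use two ways of writing an integer in $\{0,\dots,B_j\}$ as a word of length $j$.
\begin{itemize}
\item \emph{Unary}, with a fixed integer $K\geq1$: here $B_j=Kj$, and the word has the form $0\cdots0\,r_0\,K\cdots K$ over $\{0,\dots,K\}$. Its value is the sum of its letters.
\item \emph{Binary}: here $B_j=2^j-1$.
\end{itemize}
Fix one of them. A \emph{code word} stores $\nu$ such integers, called counters, on parallel tracks. Code words form a regular language that is closed under taking suffixes.

A \emph{machine} is deterministic and has a finite set $\Omega$ of states and $\nu$ counters. In one step it sees which counters equal $0$ or $B_j$ and changes state. It also keeps, increments, decrements or resets each counter, staying within the range. Each such combination of tests and operations is recognized by a finite automaton on pairs of code words.

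On input $r$, the machine starts in a state $\omega_0$ with counters $(r,r,0,\dots,0)$. We denote this code word by $v_{j,r}$. The first counter is never changed. The machine is \emph{normalized} if it rejects the inputs $0$ and $B_j$, and if from \emph{every} configuration it halts, either in an accepting state $\omega_+$ or in a rejecting state $\omega_-$. Let $A_j$ be the set of accepted inputs.

\begin{lem}\label{lem:machine}
For a normalized machine and an integer $q\ge2$, there is a rewriting system with
\[
\ell(k)=(B_k+1)^\nu+\sum_{j+\tau=k-1}q^\tau\,\#\{e\in\Z:\{e,\dots,e+\tau\}\subset A_j\}.
\]
It satisfies $\#S\le C$ and $\#X+\#\Delta\le C(q+\#\Omega)$, where $C$ depends only on $\nu$ and the encoding.
\end{lem}

\begin{proof}
The alphabet consists of $\z$, the letters of code words, the set $\Omega$, a set $Y$ of $q$ letters, and a copy $Y'=\{y':y\in Y\}$. Below, $v$ denotes a code word of length $j$, and $w$ a word over $Y\cup Y'$. Words of the form $v$ or $w\omega v$, with $\omega\in\Omega$, are \emph{legal}. The rules are:
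\begin{itemize}
\item[(R0)] illegal words are null;
\item[(R1)] $\omega v\sim\tilde\omega\tilde v$ if the machine passes from $(\omega,v)$ to $(\tilde\omega,\tilde v)$ in one step;
\item[(R2)] $\omega_-v$ is null;
\item[(R3)] $\omega_+v\sim\omega_0v_{j,r}$, where $r$ is the first counter of $v$;
\item[(R4)] $y\,w\,\omega_0v_{j,r}\sim y'\,w\,\omega_0v_{j,r+1}$ for $y\in Y$ and $0\le r<B_j$.
\end{itemize}
In (R1), the first transition reads $(\omega,\tilde\omega)$ and selects one of boundedly many combinations of tests and operations. In (R4), the first transition reads $(y,y')$, and then $w$ is copied. The other rules are also recognized with boundedly many states and $O(\#X)$ transitions. This gives the size bounds.

Suffixes of legal words are legal, and (R1), (R3), (R4) preserve legality. So (R0) does not affect legal words. Each code word forms a class by itself, which gives the term $(B_k+1)^\nu$.

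Fix $j$, $w$ and the first counter $r$, and consider (R1)--(R3). A word $w\omega v$ is null if the run from $(\omega,v)$ rejects, and is equivalent to $w\omega_0v_{j,r}$ otherwise. So these three rules leave exactly one non-null class if $r\in A_j$, and none if $r\notin A_j$.

Rule (R4) adds one prime to $w$ and increases $r$ by one. It preserves the word $\bar w\in Y^\tau$ obtained by removing all primes, and the integer $e=r-\#\{\text{primes in }w\}$. Fix $\bar w$ and $e$. If $\{e,\dots,e+\tau\}\subset A_j$, then the $2^\tau$ corresponding classes merge into one non-null class. Otherwise, by adding or removing primes we can move $r$ to a value outside $A_j$. Here we use $0,B_j\notin A_j$, so the ends of the range cause no obstruction. All the corresponding words are then null.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Assume (1). Since $a$ is unbounded, $E\ne[0,1]^d$, so $\bdim E<d$. Theorem \ref{thm:bounds}(2) gives (2) with $\alpha=\bdim E-1$.

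Assume (2); necessarily $\alpha\ge0$. Fix a rational $\beta\in(\alpha,d-1)$. Let $p$ be a large integer with $\beta p\in\Z$, to be chosen below, and put
\[
n=2^p,\qquad q=2^{\beta p},\qquad\lambda=2^{\alpha p}<q,\qquad f(k)=2^{a(pk)}.
\]
Then $f(k+i)\le2^C\lambda^if(k)$. Define
\[
t(j)=\max\{t\ge0:q^t\le f(j+t)\}.
\]
This function is non-decreasing. By (2),
\[
t(j)\le\frac{\alpha j+a(0)+C}{\beta-\alpha}<Kj\qquad(j\ge1)
\]
for an integer $K$ independent of $p$. Call $j\ge1$ a \emph{record} if $t(j)>t(j-1)$.

\emph{Step 1: the machine.} Use unary counters with this $K$ in case (A1), and binary counters in case (A2). We want, for all large $j$,
\begin{equation}\label{eq:Aj}
A_j=\{1,\dots,t(j)\}\ \text{ if $j$ is a record},\qquad A_j=\emptyset\ \text{ otherwise}.
\end{equation}
A fixed Turing machine, given $p$, $B_j$ and $r$, decides membership in this set by evaluating $a$ at arguments not exceeding $p(K+1)j$. When $j$ is large in terms of $p$, it uses space at most $c\log B_j$, with $c$ independent of $p$.

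Such a computation can be simulated with a bounded number $\nu_0$ of counters, by storing boundedly many blocks of the tape as integers; see \cite{FMR}. The number $\nu_0$ is independent of $p$. The resulting machine has $O(p)$ states, all but boundedly many of which serve to load $p$ into a counter. It rejects if it runs out of room.

To normalize it, first reject the inputs $0$ and $B_j$. Then add $\nu_0+1$ counters forming a clock in base $B_j+1$. Advance the clock at every step, and reject when it overflows. For large $j$ this does not change $A_j$, because a halting run of the old machine has at most $\#\Omega\,(B_j+1)^{\nu_0}$ steps. We obtain a normalized machine satisfying \eqref{eq:Aj}, with $O(p)$ states and with $\nu$ independent of $p$.

\emph{Step 2: counting.} Apply Lemma \ref{lem:machine}. Each of the finitely many exceptional $j$ contributes finitely many classes to the sum in that lemma. Hence
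\[
\sum_{i\le k+1}\ell(i)=\sum_{i\le k+1}(B_i+1)^\nu+F(k)+O(1),
\]
where
\[
F(k)=\sum_{\substack{j\le k\\ j\text{ record}}}\ \sum_{\tau=0}^{k-j}q^\tau\max\{t(j)-\tau,0\}.
\]
In case (A1), the sum of the $(B_i+1)^\nu$ is $O(k^{\nu+1})$, and hence $O(f(k))$. In case (A2), it is $O(2^{\nu k})$, which is $O(f(k))$ if $p$ is large. We claim that $F(k)\asymp f(k)$.

For the upper bound, note that both $t(j)$ and $j+t(j)$ are strictly increasing along the records. A record with $j+t(j)\le k$ contributes $O(q^{t(j)})$, and $q^{t(j)}\le f(k)$. So these records contribute $O(f(k))$ in total. For each $i\ge1$, at most one record has $j+t(j)=k+i$. It contributes at most a constant times
\[
i\,q^{t(j)-i}\le i\,q^{-i}f(k+i)\le2^Ci(\lambda/q)^if(k).
\]
The sum of these bounds over $i$ is $O(f(k))$.

For the lower bound, let $u=\lfloor\log_qf(k)\rfloor$. For large $k$ we have $t(0)<u<k$, and $t(k-u)\ge u$ by definition. So the least $j$ with $t(j)\ge u$ is a record and satisfies $j\le k-u$. Its term with $\tau=u-1$ gives $F(k)\ge q^{u-1}\ge q^{-2}f(k)$. This proves the claim.

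\emph{Step 3: the fractal cube.} The number $\#S$ is bounded independently of $p$. Fix a power of two $m\ge\max\{16,\#S+4\}$, also independent of $p$. We have
\[
\#X+\#\Delta=O(2^{\beta p}+p)=o(n^{d-1})\qquad(p\to\infty).
\]
So Proposition \ref{prop:real} applies once $p$ is large. It gives a fractal cube with no trivial component for which the middle term of \eqref{eq:real} is comparable to $f(k)$. Since $h_E$ is monotone and $a$ has bounded increments, $h_E(2^{-j})\asymp2^{a(j)}$. \qed

\section{Application to decision problems}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
It is undecidable whether a machine with two unbounded counters, started with both counters empty, halts \cite{Minsky}. Fix such a machine $\mathcal M$, with initial state $\omega_0$.

Let $\Lambda=\{\aa_i:i\in\Z/4\Z\}$. For each $i$, we read a word $v\in\Lambda^*$ as follows. The numbers of occurrences of $\aa_i$, $\aa_{i+1}$, $\aa_{i+2}$ and $\aa_{i+3}$ are the \emph{fuel}, the two counters, and the \emph{waste}. When the fuel is positive, a step of $\mathcal M$ is simulated by changing one or two letters of $v$ so that the fuel drops by one. This relation is recognized by a finite automaton. Introduce a letter $\omega^i$ for each state $\omega$ and each $i$. For $v\in\Lambda^*$, impose the rules
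\begin{itemize}
\item[(i)] $\aa\aa'v\sim\aa'\aa v$ for $\aa,\aa'\in\Lambda$, and $\omega^iv\sim\tilde\omega^i\tilde v$ for each simulated step;
\item[(ii)] $\omega^iv$ is null if $\omega$ is a halting state;
\item[(iii)] $\omega^iv\sim\aa_i^{|v|+1}$ if $\omega$ is not halting and $v$ has no fuel, and also if $\omega=\omega_0$ and $v=\aa_i^{|v|}$.
\end{itemize}
By induction on length, every word is null or equivalent to a word over $\Lambda$. Let $E$ be given by Proposition \ref{prop:real}.

If $\mathcal M$ halts in $j$ steps, then $\aa_i^{j+1}$ is null for every $i$. By commutativity, $\ell(k)=0$ for $k>4j$. So $h_E$ is bounded, and $E$ has finitely many components.

If $\mathcal M$ never halts, evaluate words from right to left in the free commutative monoid on $\Lambda$ with a zero adjoined. A letter of $\Lambda$ acts by multiplication, and $\z$ gives zero. The letter $\omega^i$ sends a monomial of degree $j$ to zero if the simulation from that configuration reaches a halting state, and to $\aa_i^{j+1}$ otherwise. All the rules preserve this value. Hence $\ell(j)=\binom{j+3}3$ and $h_E(\delta)\asymp(\log(1/\delta))^4$. This proves the assertions about (1) and (2).

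For (3), keep only the state letters $\omega^0$ and the rules (i). Declare null all words not of the form $v$ or $\omega^0v$. Declare $\omega^0v$ null if $\omega$ is not halting and $v$ has no fuel. If $\omega$ is halting, impose $\omega^0v\sim\omega_0^0\aa_0^{|v|}$. A non-null class containing no word over $\Lambda$ now exists if and only if $\mathcal M$ halts.

Add to the automaton a state $s$, unreachable from $s_0$, with $W_s=\{(v,v):v\in\Lambda^*\}$. Add to the template of Proposition \ref{prop:real} a vertex $\xi_1$ and a single edge $\xi_1\to\xi_0$, of type $0$ and label $s$. As long as each $v\in V_k$ has a $\rho_s$-successor, all the pairs $(\xi_1,v)$ are absorbed into $\bot$, and the induction in that proof is unchanged. So if $\mathcal M$ never halts, $E$ has no trivial component.

If $\mathcal M$ halts, take the first $k$ for which some $v\in V_k$ has no $\rho_s$-successor. By Lemma \ref{lem:next}, $(\xi_1,v)$ is an element of $\K_{k+1}$ by itself, and its cubes lie within those of $P_{\xi_1}$. By the separation estimate in the proof of \eqref{eq:real}, it defines an open and closed subset of $E$. By (L4), this subset has diameter less than $1$. Lemma \ref{lem:csc} then gives a trivial component.
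\end{proof}

\section{Further remarks}

\subsection{The admissibility condition}
For a fractal cube, $\#\C(Q_k)$ is the number of components of a graph on $N^k$ vertices whose adjacency is computable in space $O(k)$. Undirected connectivity is decidable in logarithmic space \cite{Reingold}. Therefore every fractal cube satisfies $h_E(2^{-j})\asymp2^{a(j)}$ for some $a$ computable in space $O(j)$. The space bound $o(j)$ in (A2) is close to this necessary condition.

Theorem \ref{thm:bounds}(1) shows that the growth assumption in (A1) cannot simply be dropped: for instance, $\log\log(1/\delta)$ does not occur. We have not determined which rates between $\log(1/\delta)$ and its higher powers occur.

\subsection{Sponges with unequal ratios}
The construction of Section 4 works equally well in a box whose sides $n_1\ge\dots\ge n_d$ are large multiples of $m$. The outer terms of \eqref{eq:real} then become $h_E(2n_d^{-k})$ and $h_E(n_1^{-k-2})$. So for all such ratios, with $d\ge3$, there is a sponge with $h_E(\delta)\asymp\log(1/\delta)$. We do not have an analogue of Theorem \ref{thm:main} for unequal ratios. We also do not know whether total disconnectedness of fractal cubes in $\R^3$ is decidable.

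\begin{thebibliography}{99}
\bibitem{DT} D. Drozdov and A. Tetenov, \emph{On the connected components of fractal cubes}, arXiv:2002.02920.
\bibitem{FMR} P. C. Fischer, A. R. Meyer and A. L. Rosenberg, \emph{Counter machines and counter languages}, Math. Systems Theory 2 (1968), 265--283.
\bibitem{GG} M. Gromov and L. Guth, \emph{Generalizations of the Kolmogorov--Barzdin embedding estimates}, Duke Math. J. 161 (2012), 2549--2603.
\bibitem{HR} L.-Y. Huang and H. Rao, \emph{A dimension drop phenomenon of fractal cubes}, arXiv:2010.12890.
\bibitem{JK} T. Jolivet and J. Kari, \emph{Undecidable properties of self-affine sets and multi-tape automata}, arXiv:1401.0705.
\bibitem{KB} A. N. Kolmogorov and Ya. M. Barzdin, \emph{On the realization of networks in three-dimensional space}, Problemy Kibernetiki 19 (1967), 261--268.
\bibitem{LMR} Z. Liang, J. J. Miao and H.-J. Ruan, \emph{Gap sequences and topological properties of Bedford--McMullen sets}, arXiv:2003.08262.
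\bibitem{MXX} J. J. Miao, L.-F. Xi and Y. Xiong, \emph{Gap sequences of McMullen sets}, Proc. Amer. Math. Soc. 145 (2017), 1629--1637.
\bibitem{Minsky} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}, Prentice-Hall, 1967.
\bibitem{RRY} H. Rao, H.-J. Ruan and Y.-M. Yang, \emph{Gap sequence, Lipschitz equivalence and box dimension of fractal sets}, Nonlinearity 21 (2008), 1339--1347.
\bibitem{Reingold} O. Reingold, \emph{Undirected connectivity in log-space}, J. ACM 55 (2008), Art. 17.
\bibitem{VB} L. G. Valiant and G. J. Brebner, \emph{Universal schemes for parallel communication}, Proc. 13th ACM Symposium on Theory of Computing (1981), 263--277.
\bibitem{Xiao} J.-C. Xiao, \emph{Fractal squares with finitely many connected components}, arXiv:1910.05745.
\bibitem{ZH} Y. Zhang and L.-Y. Huang, \emph{Relations between topological and metrical properties of self-affine Sierpi\'nski sponges}, arXiv:2011.10929.
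\bibitem{ZX} Y.-F. Zhang and Y.-L. Xu, \emph{Dimension drop of connected part of slicing self-affine sponges}, arXiv:2110.09711.
\bibitem{ZY} Y.-F. Zhang and Y.-Q. Yang, \emph{Distribution of $\delta$-connected components of self-affine sponge of Lalley--Gatzouras type}, arXiv:2302.12934.
\end{thebibliography}

\end{document}
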